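\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,tikz}
\usepackage[margin=30mm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\Zt}{\Z/2\Z}
\newcommand{\T}{\mathcal T}
\newcommand{\TT}{\mathbb T}
\newcommand{\EE}{\mathbb E}
\newcommand{\calE}{\mathcal E}
\newcommand{\calH}{\mathcal H}
\newcommand{\bd}{\partial}
\newcommand{\ID}{I_\Delta}
\newcommand{\JD}{J_\Delta}

\begin{document}

\title{The 3D-index, normal surfaces and cocycles on the cusps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Garoufalidis, Hodgson, Hoffman and Rubinstein showed that the 3D-index of an
ideal triangulation is a generating series of normal surfaces with prescribed
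boundary and mod~$2$ homology class. Their proof rests on a theorem of Neumann
about the combinatorics of triangulations. We give a short, self-contained
proof of their result, which includes a new proof of Neumann's theorem. It
comes from an explicit parametrisation of the integer normal classes by
$1$-cocycles on the cusp tori. We also recover the fact that the index
converges exactly for $1$-efficient triangulations.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The \emph{3D-index} of Dimofte, Gaiotto and Gukov \cite{DGG1,DGG2} attaches a
family of $q$-series $I_\T(b)$, $b\in H_1(\bd M;\Z)$, to an ideal triangulation
$\T$ of a compact oriented 3-manifold $M$ bounded by tori. Each series is a sum
over integer weights on the edges of $\T$. Garoufalidis, Hodgson, Hoffman and
Rubinstein \cite{GHHR} found that this sum counts \emph{normal surfaces}. Their
result has three parts.

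\begin{enumerate}
\item[(A)] Modulo edge and tetrahedral solutions, the integer solutions $S$ of
Tollefson's $Q$-matching equations are classified by two homology classes,
$a=[S]_2\in H_2(M,\bd M;\Zt)$ and $b=[\bd S]\in H_1(\bd M;\Z)$. A pair $(a,b)$
occurs if and only if $\bd_*a=b \bmod 2$ \cite[Theorem 7.1]{GHHR}.
\item[(B)] Summing over the solutions with classes $(a,b)$, modulo tetrahedral
solutions, gives a series $I^a_\T(b)$, and $I_\T(b)=I^0_\T(2b)$
\cite[Definition 8.1, Corollary 8.2, Remark 8.4]{GHHR}.
\item[(C)] All these series converge if $\T$ is $1$-efficient, and $I^0_\T(0)$
diverges otherwise \cite[Theorems 8.6, 8.8]{GHHR}.
\end{enumerate}

The purpose of this paper is to give a simpler proof of all three; see Theorems
\ref{thm:A}, \ref{thm:B} and \ref{thm:C}.

The difficulty lies in (A). In \cite{GHHR} it is deduced from Neumann's
computation \cite[Theorem 5.1]{N} of the middle homology of a chain complex
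associated to $\T$, and the reader is sent to Neumann's argument to see that his
isomorphism is given by $[S]_2$ and $[\bd S]$. Parts of Neumann's work have since
been reproved. Dimofte and van der Veen \cite{DV} compute the homology modulo
torsion from a branched double cover. Mathews and Purcell \cite{MP} obtain the
symplectic relations of Neumann and Zagier \cite{NZ} from oscillating curves.
Garoufalidis and Zickert \cite{GZ} compute the homology of a more general
complex, for $\mathrm{PGL}(n,\mathbb C)$. The integral statement, with its
$2$-torsion, is still usually quoted from \cite{N}, as in \cite{HKS,SS}.

Our proof of (A) uses one change of variables. We put an integer \emph{height} at
each corner of each face of the truncated triangulation, with opposite heights at
the two ends of each long side. The differences of heights around the edges of
$\T$ are the shear parameters of a normal class. Their differences along $\bd M$
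form a $1$-cocycle. On each face the cocycle is obtained from the heights by
\[
(p_1,p_2,p_3)\longmapsto(p_1+p_2,\ p_2+p_3,\ p_3+p_1),
\]
a bijection from $\Z^3$ onto the triples with even sum. So normal classes come
from cocycles on $\bd M$ which satisfy a parity condition, and that condition
says that the cocycle extends over $M$ modulo $2$. Both halves of (A) can be read
off from this. No rank count, symplectic form or diagram chase is needed, and the
$2$-torsion is not a separate case. We also get a formula for a normal class with
any allowed $(a,b)$; no direct construction was known in
\cite[Remark 7.5]{GHHR} when $b$ is not even.

The ingredients have a history. Curve solutions and twisted octagons are from
\cite{N}. The heights record the positions of the ``middle intervals'' in
Thurston's description of spun normal surfaces by shears, as presented in
\cite{DuGa}. The bijection displayed above is the classical one between arc
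numbers and edge weights of a normal curve in a triangle. We work on the
$1$-skeleton of the doubly truncated tetrahedra, familiar from \cite{GGZ}.
Boundary data serve as parameters, in a multiplicative setting, in the Ptolemy
varieties of Zickert \cite{Z} and Yoon \cite{Y}. What we believe to be new is the
passage through heights in Section \ref{sec:cocycles} and the resulting proof of
(A).

For the original index, (C) is due to Garoufalidis \cite{Gar} and to
Garoufalidis, Hodgson, Rubinstein and Segerman \cite{GHRS}, by way of index
structures and Farkas' lemma. The proof in \cite{GHHR} combines a formula for the
degree of each term with Hilbert bases. We keep that formula, and finish with one
compactness argument which covers all $(a,b)$.

Besides Poincar\'e--Lefschetz duality, we take two standard facts as known: the
symmetry of the tetrahedral index, and Haken's description of closed normal
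surfaces by their coordinates. Both are stated where they are used. The later
topics of \cite{GHHR}, such as Pachner moves and generalised normal surfaces, are
not treated here.

\section{The tetrahedral index}

Let $(q)_k=\prod_{i=1}^k(1-q^i)$. For integers $m,e$ and $x_1,x_2,x_3$ put
\begin{gather*}
\ID(m,e)=\sum_{k\ge\max\{0,-e\}}(-1)^k\,
\frac{q^{k(k+1)/2-(k+e/2)m}}{(q)_k\,(q)_{k+e}},\\
\JD(x_1,x_2,x_3)=(-q^{1/2})^{-x_3}\,\ID(x_3-x_1,\,x_2-x_3).
\end{gather*}
The series $\JD$ is a symmetric function of its three arguments
\cite{Gar,GHRS}. Directly from the definition,
\begin{align}
\JD(x_1+1,x_2+1,x_3+1)&=(-q^{1/2})^{-1}\JD(x_1,x_2,x_3),\label{eq:shift}\\
\JD(x_1,x_2,0)&=q^{x_1x_2/2}+\text{higher powers of }q
\qquad(x_1,x_2\ge0).\label{eq:lead}
\end{align}
An infinite sum of elements of $\Z((q^{1/2}))$ \emph{converges} if, for each $D$,
only finitely many summands have a term of degree at most $D$.

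\section{Notation for ideal triangulations}

Throughout, $M$ is a compact connected oriented 3-manifold whose boundary
consists of $r\ge1$ tori, and $\T$ is an ideal triangulation of its interior with
$n$ tetrahedra. Since $\chi(M)=0$, the set $\calE$ of edges of $\T$ has $n$
elements.

\subsection{Truncated tetrahedra}

Cutting off the ideal vertices gives a cell decomposition of $M$. The edges of
$\T$ become disjoint arcs, the \emph{long edges}, and the faces become
\emph{hexagons}. The boundary gets a triangulation $\T_\bd$, whose edges are the
\emph{short edges}. Each short edge is a side of exactly one hexagon. Each vertex
$v$ is an end of exactly one long edge, whose other end we call $\bar v$. We
orient $\bd M$ as seen from the cusps, and write $d$ for the cellular coboundary.

Let $\square$ be the set of the $3n$ normal quadrilateral (\emph{quad}) types.
Each quad type $\kappa$ faces two opposite edges of its tetrahedron. A corner of
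a triangle of $\T_\bd$ has \emph{type} $\kappa$ if it lies on one of these two
edges. The three types in a tetrahedron are cyclically ordered
$\kappa,\kappa',\kappa''$, so that they appear anticlockwise in each of its four
triangles.

\subsection{Tetrahedral, edge and curve solutions}

Let $T_j\in\Z^\square$ be the sum of the three quad types in the $j$th
tetrahedron.

An oriented closed normal curve $\gamma$ in $\T_\bd$ is made of arcs, each of
which cuts off a corner of a triangle. Let $P_\gamma\in\Z^\square$ be the sum of
the types of these corners, with sign $+$ when the arc turns anticlockwise about
the corner and $-$ otherwise. Let $\gamma^*$ be the $1$-cocycle on $\T_\bd$ whose
value on an oriented short edge $\epsilon$ is the intersection number
$\gamma\cdot\epsilon$. We extend both definitions linearly to formal integer
combinations of curves.

If $\gamma_v$ is a small anticlockwise circle about an end $v$ of the edge $e$,
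then
\[
\gamma_v^*=d1_v,\qquad P_{\gamma_v}=E_e,
\]
where $1_v$ is the indicator function of $v$, and $E_e(\kappa)\in\{0,1,2\}$
counts the edges facing $\kappa$ which are identified with $e$. The subgroups of
$\Z^\square$ generated by the \emph{tetrahedral solutions} $T_j$ and by the
\emph{edge solutions} $E_e$ are denoted by $\TT$ and $\EE$.

Fix normal curves $\mu_1,\lambda_1,\dots,\mu_r,\lambda_r$ which give a basis of
$H_1(\bd M;\Z)$. For a homology class $b$, we write $P_b$ for the vector given by
the combination of these curves that represents $b$.

\section{The 3D-index of a triangulation}\label{sec:index}

The edges of $\T$ form a connected graph whose vertices are the $r$ cusps. Each
face gives a closed walk of length three, so the graph is not bipartite. Hence we
can choose a set $Y$ of $r$ edges consisting of a spanning tree and one more edge
which closes a cycle of odd length. (In \cite{GHRS} the length is taken to be $1$
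or $3$.)

For $S\in\Z^\square$, let $J(S)$ be the product over the tetrahedra of
$\JD(S(\kappa),S(\kappa'),S(\kappa''))$. In the formulation of \cite{GHRS}, the
\emph{3D-index} at $b\in H_1(\bd M;\Z)$ is
\begin{equation}\label{eq:index}
I_\T(b)=\sum_{k\in\Z^{\calE\setminus Y}}q^{\sum_e k_e}\,
J\Big(P_b+\sum_e k_eE_e\Big).
\end{equation}

\section{$Q$-normal classes and their homology}

\subsection{Shear parameters}

The \emph{shear} of $S\in\R^\square$ along either edge facing $\kappa$ is
\[
s(\kappa)=S(\kappa'')-S(\kappa').
\]
The \emph{$Q$-matching equations} \cite{To} say that the shears add up to zero
around each edge of $\T$. Their real and integer solutions form the groups
$Q(\T;\R)$ and $Q(\T;\Z)$ of \emph{$Q$-normal classes}. Non-negative integer
solutions are the quad coordinates of possibly singular spun normal surfaces
\cite{KR,Ti}. This explains the name, but we will only need the case of closed
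embedded surfaces.

\begin{lemma}\label{lem:shear}
Taking shears identifies $Q(\T;\Z)/\TT$ with the group of integer labellings of
the $6n$ edges of the tetrahedra such that
\begin{enumerate}
\item[(a)] the labels around each edge of $\T$ add up to zero, and
\item[(b)] the three labels at each vertex of each tetrahedron add up to zero.
\end{enumerate}
\end{lemma}

\begin{proof}
Add the equations (b) at the two ends of an edge of a tetrahedron and subtract
the other two. This shows that opposite edges have equal labels. The map
$(x_1,x_2,x_3)\mapsto(x_3-x_2,x_1-x_3,x_2-x_1)$ takes $\Z^3$ onto the triples
with sum zero, and has kernel $\Z(1,1,1)$. So the labellings satisfying (b)
correspond to the elements of $\Z^\square/\TT$, and (a) is the system of
$Q$-matching equations.
\end{proof}

\subsection{Two homology classes}

We use the definitions of \cite[\S7]{GHHR}. Let $\bd\kappa$ be the sum of the
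four short edges opposite the corners of type $\kappa$. Each is oriented
anticlockwise in its triangle, from the corner of type $\kappa'$ to the corner of
type $\kappa''$. These four edges and the four long edges not facing $\kappa$
bound a disk $O_\kappa$ in the truncated tetrahedron, the \emph{twisted octagon}.

Put $\bd S=\sum_\kappa S(\kappa)\,\bd\kappa$. The coefficient of a vertex $v$ in
the boundary of this $1$-chain is minus the sum of the shears around the long
edge at $v$. So $\bd S$ is a cycle exactly when $S$ is a $Q$-normal class. For
$S\in Q(\T;\Z)$, each long edge then occurs an even number of times in the
boundary of $\sum_\kappa S(\kappa)O_\kappa$, so this $2$-chain has a class
$[S]_2\in H_2(M,\bd M;\Zt)$. We obtain a homomorphism
\[
H\colon Q(\T;\Z)\to H_2(M,\bd M;\Zt)\times H_1(\bd M;\Z),\qquad
H(S)=([S]_2,[\bd S]).
\]

The chains $\bd\kappa$ also give the shears of the vectors $P_\gamma$:
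\begin{equation}\label{eq:curveshear}
\text{the shear of $P_\gamma$ at $\kappa$ is }\gamma^*(\bd\kappa).
\end{equation}
Indeed, an anticlockwise arc about a corner of type $\kappa$ adds $0,1,-1$ to the
shears of $P_\gamma$ at $\kappa,\kappa',\kappa''$. It enters its triangle through
the side in $\bd\kappa''$ and leaves through the side in $\bd\kappa'$, so it also
adds $0,1,-1$ to the values of $\gamma^*$ on $\bd\kappa,\bd\kappa',\bd\kappa''$.

\section{Integer normal classes from cocycles}\label{sec:cocycles}

\subsection{Heights}

Remove a thin tube around each long edge, whose ends are the disks bounded by the
circles $\gamma_v$. The hexagons shrink to disjoint embedded \emph{small
hexagons}, whose vertices we call \emph{nodes}. The nodes cut the circles
$\gamma_v$ into \emph{corner arcs}. There is one for each corner $c$ of $\T_\bd$,
and it runs anticlockwise from a node $c^-$ to a node $c^+$; see Figure
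\ref{fig}.

For a node $x$, let $\bar x$ be the other end of the long side through $x$. For a
corner $c$, let $\bar c$ be the corner at the other end of the same edge of the
same tetrahedron. The two ends of a tube are seen from opposite directions, so
$x\mapsto\bar x$ takes $c^\pm$ to $\bar c^{\,\mp}$.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[>=stealth]
\draw (0,0)--(4,0)--(2,3.464)--cycle;
\draw[->,thick] (1,0) arc (0:60:1);
\draw[->,thick] (3.5,0.866) arc (120:180:1);
\draw[->,thick] (1.5,2.598) arc (240:300:1);
\node at (0.55,0.3) {$\kappa$};
\node at (3.45,0.3) {$\kappa'$};
\node at (2,2.8) {$\kappa''$};
\node[below] at (1,0) {$c_0^-$};
\node[left] at (0.5,0.866) {$c_0^+$};
\node[right] at (3.5,0.866) {$c_1^-$};
\node[below] at (3,0) {$c_1^+$};
\node[left] at (1.5,2.598) {$c_2^-$};
\node[right] at (2.5,2.598) {$c_2^+$};
\begin{scope}[shift={(9,1.5)}]
\draw[double] (240:1.6)--(300:1.6);
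\draw[double] (0:1.6)--(60:1.6);
\draw[double] (120:1.6)--(180:1.6);
\draw[->,thick] (300:1.6)--(0:1.6);
\draw[->,thick] (60:1.6)--(120:1.6);
\draw[->,thick] (180:1.6)--(240:1.6);
\node at (240:2) {$-p_1$};
\node at (300:2) {$p_1$};
\node at (0:2.1) {$-p_2$};
\node at (60:2) {$p_2$};
\node at (120:2) {$-p_3$};
\node at (180:2) {$p_3$};
\end{scope}
\end{tikzpicture}
\caption{Left: the corner arcs in a triangle of $\T_\bd$. Right: heights on a
small hexagon, with its long sides drawn double.}
\label{fig}
\end{figure}

\begin{defn}
A \emph{height function} is an integer function $p$ on the nodes with
$p(\bar x)=-p(x)$. For a corner $c$, and for an oriented short edge $\epsilon$
which shrinks to the segment from the node $x$ to the node $y$, put
\[
s_p(c)=p(c^+)-p(c^-),\qquad g_p(\epsilon)=p(x)-p(y).
\]
An integer $1$-cochain on $\T_\bd$ is \emph{balanced} if its values on the three
short sides of each hexagon have even sum.
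\end{defn}

Since $p(c^\pm)=-p(\bar c^{\,\mp})$, we have
\begin{equation}\label{eq:pair}
s_p(c)=p(c^+)+p(\bar c^{\,+})=-p(c^-)-p(\bar c^{\,-})=s_p(\bar c).
\end{equation}
Thus $s_p$ is a labelling of the edges of the tetrahedra.

\begin{lemma}\label{lem:heights}
\begin{enumerate}
\item[(i)] The labellings $s_p$ are exactly those satisfying condition (a) of
Lemma \ref{lem:shear}.
\item[(ii)] The map $p\mapsto g_p$ is a bijection from height functions to
balanced cochains.
\item[(iii)] The labelling $s_p$ satisfies condition (b) if and only if $g_p$ is
a cocycle. In that case $g_p(\bd\kappa)=2s_p(\kappa)$ for every quad type
$\kappa$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The increments of $p$ around a circle add up to zero. Conversely, given a
labelling which satisfies (a), define $p$ at one end of each tube by adding up
the labels along the circle, and at the other end by $p(\bar x)=-p(x)$.

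(ii) The small hexagons are disjoint, so we may consider them one at a time.
Write the heights around one of them as $-p_1,p_1,-p_2,p_2,-p_3,p_3$, as in
Figure \ref{fig}. The values of $g_p$ on its short sides are $p_1+p_2$,
$p_2+p_3$, $p_3+p_1$. Each integer triple with even sum arises from exactly one
$(p_1,p_2,p_3)\in\Z^3$, and no other triple arises.

(iii) Let $c_0,c_1,c_2$ be the corners of a triangle $\tau$ in anticlockwise
order, with indices mod $3$. The value of $g_p$ on the anticlockwise side
opposite $c_i$ is $p(c_{i+1}^-)-p(c_{i+2}^+)$. Summing over the sides of $\tau$
gives $g_p(\bd\tau)=-\sum_i s_p(c_i)$, which proves the first claim. Summing
instead over the four edges of $\bd\kappa$ gives
\[
g_p(\bd\kappa)=\sum_{c\text{ of type }\kappa'}p(c^-)
-\sum_{c\text{ of type }\kappa''}p(c^+).
\]
The four corners of each type form two pairs $\{c,\bar c\}$. By \eqref{eq:pair}
and (b), the right side is $-2s_p(\kappa')-2s_p(\kappa'')=2s_p(\kappa)$.
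\end{proof}

\begin{prop}\label{prop:phi}
For each balanced cocycle $g$ there is a unique class $\Phi(g)\in Q(\T;\Z)/\TT$
with shears $s(\kappa)=\frac12g(\bd\kappa)$. The homomorphism $\Phi$ is onto, and
its kernel consists of the coboundaries $du$ with $u(\bar v)=-u(v)$ for all $v$.
Each $P_\gamma$ lies in $Q(\T;\Z)$, and $\Phi(2\gamma^*)=P_\gamma+\TT$.
\end{prop}

\begin{proof}
By Lemmas \ref{lem:shear} and \ref{lem:heights}, the rule $g_p\mapsto s_p$
defines a surjection $\Phi$ with the stated shears. We have $s_p=0$ exactly when
$p$ is constant on each circle $\gamma_v$. Calling this constant $-u(v)$ gives
$g_p=du$ with $u(\bar v)=-u(v)$, and every such $u$ occurs. The last sentence
follows from \eqref{eq:curveshear}.
\end{proof}

In particular $\Phi(2\,d1_v)=E_e+\TT$ when $v$ is an end of $e$. More generally,
let $u$ be an integer $0$-cochain with $u(v)\equiv u(\bar v) \pmod 2$ for all
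$v$. Choose an end $v_e$ of each long edge. Then
\begin{equation}\label{eq:cobd}
\Phi(du)=\sum_e k_eE_e+\TT,\qquad\text{where }
k_e=\tfrac12\big(u(v_e)+u(\bar v_e)\big),
\end{equation}
because $u-2\sum_e k_e1_{v_e}$ changes sign under $v\mapsto\bar v$.

\subsection{The classification}

For a balanced cocycle $g$, let $\hat g$ be the mod $2$ cochain on $M$ which
equals $g$ on the short edges and zero on the long edges. It vanishes on the
boundary of every triangle and every hexagon, so it is a cocycle.

\begin{lemma}\label{lem:dual}
If $\Phi(g)=S+\TT$, then $[\bd S]\cdot\ell=g(\ell)$ for every edge loop $\ell$ in
$\bd M$, and $[S]_2\cdot\ell=\hat g(\ell)$ for every edge loop $\ell$ in $M$.
That is, $[\bd S]$ and $[S]_2$ are Poincar\'e dual to $[g]$ and $[\hat g]$.
\end{lemma}

\begin{proof}
Write $g=g_p$, so that $S$ has shears $s_p$. Homotope $\ell$ by replacing each of
its edges with a side of a small hexagon, and joining consecutive sides along the
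circles $\gamma_v$. A loop in $\bd M$ stays in $\bd M$.

Push the short sides of each octagon slightly into their triangles, keeping their
ends fixed. The octagons now miss the small hexagons. The arc at a corner $c$ of
type $\kappa$ is crossed once by $\bd\kappa''$, pointing away from the vertex,
once by $\bd\kappa'$, pointing towards it, and by nothing else. So its
intersection number with $\bd S$ is
\[
S(\kappa'')-S(\kappa')=p(c^+)-p(c^-).
\]
Pushed slightly into $M$, the arc has the same intersection number, mod $2$, with
the chain of octagons. Hence each intersection number in the statement is the
total change of $p$ along the corner arcs of $\ell$, reduced mod $2$ in the
second case.

The total change of $p$ around all of $\ell$ is zero. The change along a short
side $\epsilon$ is $-g(\epsilon)$, and the change along a long side is even. Both
formulas follow.
\end{proof}

Taking $g=0$ and $g=2\gamma^*$ in the lemma gives
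\begin{equation}\label{eq:Hcurve}
H(T_j)=0,\qquad H(P_\gamma)=(0,2[\gamma]),\qquad H(E_e)=0.
\end{equation}
Let $\bd_*\colon H_2(M,\bd M;\Zt)\to H_1(\bd M;\Zt)$ be the connecting map.

\begin{thm}[{\cite[Theorem 5.1]{N}, \cite[Theorem 7.1]{GHHR}}]\label{thm:A}
The homomorphism $H$ has kernel $\EE+\TT$ and image
\[
\calH=\{(a,b)\in H_2(M,\bd M;\Zt)\times H_1(\bd M;\Z):\bd_*a=b \bmod 2\}.
\]
In particular, the classes with $[\bd S]=0$ are mapped by $S\mapsto[S]_2$ onto
$\ker\bd_*$, with kernel $\EE+\TT$.
\end{thm}

\begin{proof}
Duality identifies $\calH$ with the set of pairs
$(\alpha,\beta)\in H^1(M;\Zt)\times H^1(\bd M;\Z)$ such that
$\alpha|_{\bd M}=\beta \bmod 2$. By Lemma \ref{lem:dual} it turns $H\circ\Phi$
into the map $g\mapsto([\hat g],[g])$, whose values clearly have this property.
Recall that $\Phi$ is onto.

\emph{Image.} Let $(\alpha,\beta)$ be such a pair. The long edges are disjoint
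arcs, so $\alpha$ is represented by a cocycle $f$ which vanishes on them. Let $g$
be an integer cocycle representing $\beta$. On $\bd M$, the difference $f-g$ is a
coboundary mod $2$. Adding an integer coboundary to $g$, we can therefore arrange
that $g\equiv f$ on $\bd M$. Since $f$ vanishes on the boundary of each hexagon,
$g$ is balanced, and $\hat g=f$.

\emph{Kernel.} By \eqref{eq:Hcurve} the kernel contains $\EE+\TT$. Conversely,
suppose that $g=du$ and $\hat g=du_0$, where $u$ takes values in $\Z$ and $u_0$
in $\Zt$. Then $u-u_0$ is constant mod $2$ on each component of $\bd M$. Adding
constants to $u$, we may assume that $u\equiv u_0$. Since $du_0$ vanishes on the
long edges, $u(v)\equiv u(\bar v)$ for all $v$. Now \eqref{eq:cobd} shows that
$\Phi(g)\in(\EE+\TT)/\TT$.
\end{proof}

\begin{rmk}
The proof is constructive. Given $(a,b)\in\calH$, choose $g$ as in the argument
for the image. A class $S$ with $H(S)=(a,b)$ is then given in each tetrahedron by
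\[
\big(S(\kappa),S(\kappa'),S(\kappa'')\big)
=\big(0,\ \tfrac12g(\bd\kappa''),\ -\tfrac12g(\bd\kappa')\big).
\]
If $g=\gamma^*$, this is half of $P_\gamma$, up to tetrahedral solutions.
\end{rmk}

\section{The 3D-index as a sum over normal surfaces}

We begin with two standard facts, about the relations among edge solutions
(compare \cite{NZ,N,GHRS}) and about the Euler characteristic (compare
\cite{KR,LT}). We prove them so that the argument is complete.

\subsection{Relations among edge solutions}

\begin{lemma}\label{lem:rel}
Let $k\in\Z^\calE$. Then $\sum_e k_eE_e\in\TT$ if and only if there is a locally
constant function $m\colon\bd M\to\Z$ with
\begin{equation}\label{eq:m}
2k_e=m(v_e)+m(\bar v_e)\quad\text{for all }e.
\end{equation}
The $E_e$ with $e\notin Y$ form a basis of $(\EE+\TT)/\TT$.
\end{lemma}

\begin{proof}
Put $u=2\sum_e k_e1_{v_e}$. By \eqref{eq:cobd} and Proposition \ref{prop:phi}, we
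have $\sum_e k_eE_e\in\TT$ exactly when $u-m$ changes sign under $v\mapsto\bar v$
for some locally constant $m$. This is \eqref{eq:m}.

Let $\Lambda\subset\Z^\calE$ be the group of all such $k$. Given any integers
$k_e$ for $e\in Y$, the equations \eqref{eq:m} for $e\in Y$ have a unique
solution $m$. Indeed, their alternating sum around the odd cycle gives an integer
value of $m$ at one cusp, and the tree gives the other values. All these values
have the same parity, so \eqref{eq:m} then defines integers $k_e$ for the
remaining edges. Thus the projection $\Lambda\to\Z^Y$ is bijective, and
$\Z^\calE=\Lambda\oplus\Z^{\calE\setminus Y}$.
\end{proof}

\subsection{The Euler characteristic}

\begin{lemma}\label{lem:chi}
There is a unique linear function $\chi\colon Q(\T;\R)\to\R$, the \emph{formal
Euler characteristic}, with
\[
\chi(E_e)=-2,\qquad\chi(T_j)=-1,\qquad\chi(P_{\mu_h})=\chi(P_{\lambda_h})=0.
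\]
It takes integer values on $Q(\T;\Z)$.
\end{lemma}

\begin{proof}
Let $S\in Q(\T;\Z)$ and write $S+\TT=\Phi(g)$. Every integer cocycle on $\T_\bd$
is $\gamma^*$ for some integer combination $\gamma$ of the curves
$\mu_h,\lambda_h,\gamma_v$. Writing $g$ in this way, we get
\begin{equation}\label{eq:half}
2S=P_\gamma+\sum_j y_jT_j,\qquad y_j\in\Z.
\end{equation}
So the listed vectors span $Q(\T;\R)$, and $\chi$ is unique.

For existence, it suffices to consider a relation
$P_b+\sum_e k_eE_e+\sum_j y_jT_j=0$ with integer coefficients. Applying $H$ gives
$b=0$, so \eqref{eq:m} holds for some $m$. Then $-2y_j$ is the sum of the values
of $m$ on the four triangles of the $j$th tetrahedron. Summing over the vertices
$v$ and triangles $\tau$ of $\T_\bd$, we find
\[
2\sum_e k_e+\sum_j y_j=\sum_v m(v)-\frac12\sum_\tau m(\tau)=0,
\]
since a triangulated torus has twice as many triangles as vertices. Hence $\chi$
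is well defined.

Finally, add up all the coordinates in \eqref{eq:half}. Modulo $2$, this shows
that $\sum_j y_j$ is the number of arcs of $\gamma$. That is the number of its
crossings with short edges, which is even because $\gamma^*$ is balanced. As
$\chi(P_\gamma)$ is also even, so is $\chi(2S)$.
\end{proof}

We now recall Haken's theorem \cite{Ha}. Non-negative integer triangle and quad
coordinates come from a closed embedded normal surface if and only if there is at
most one quad type in each tetrahedron and, in each face, the numbers of normal
arcs of each type arriving from the two sides agree. The reformulation below is
due to Tollefson \cite{To} and to Gadgil and Kalelkar \cite{GK}.

\begin{lemma}\label{lem:closed}
Let $S\in\Z^\square$ be non-negative, with at most one non-zero coordinate in
each tetrahedron. Then $S$ is the quad vector of a closed embedded normal surface
$F$ if and only if $S\in Q(\T;\Z)$ and $[\bd S]=0$. In that case
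$\chi(F)=\chi(S)$.
\end{lemma}

\begin{proof}
Regard the triangle coordinates as a $2$-chain $t$ on $\T_\bd$. The sides of a
quad of type $\kappa$ are parallel to the four edges of $\bd\kappa$, and each
short edge receives opposite orientations from its two sides. So Haken's
equations read $\bd S+\bd t=0$. They can be solved for $t$ exactly when $\bd S$
is a null-homologous cycle, and adding copies of $\bd M$ makes $t$ non-negative.

Suppose that $F$ meets the edge $e$ in $w_e$ points, and has $t_j$ triangles and
$f_j$ quads in the $j$th tetrahedron. The two edges facing a type $\kappa$ in
that tetrahedron meet $F$ in $t_j+2f_j-2S(\kappa)$ points in all. Hence
$2S=\sum_j(t_j+2f_j)T_j-\sum_e w_eE_e$, and
\[
\chi(S)=\sum_e w_e-\sum_j\tfrac12(3t_j+4f_j)+\sum_j(t_j+f_j)=\chi(F).\qedhere
\]
\end{proof}

\subsection{The generating series}

For $S\in Q(\T;\Z)$ put
\[
I(S)=(-q^{1/2})^{-\chi(S)}J(S).
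\]
By \eqref{eq:shift} and $\chi(T_j)=-1$, this depends only on $S+\TT$.

\begin{defn}[{\cite[Definition 8.1]{GHHR}}]
For $(a,b)\in\calH$, let $I^a_\T(b)$ be the sum of $I(S)$ over all classes
$S+\TT\in Q(\T;\Z)/\TT$ with $[S]_2=a$ and $[\bd S]=b$.
\end{defn}

\begin{thm}\label{thm:B}
For each $(a,b)\in\calH$ there is a class $S_0$ with $H(S_0)=(a,b)$, and for any
such class
\[
I^a_\T(b)=\sum_{k\in\Z^{\calE\setminus Y}}I\Big(S_0+\sum_e k_eE_e\Big).
\]
For every $b\in H_1(\bd M;\Z)$ we have $I_\T(b)=I^0_\T(2b)$. In particular,
$I_\T(0)$ is the sum of $I(S)$ over the closed normal classes which are
null-homologous mod $2$ in $(M,\bd M)$, modulo tetrahedral solutions. All these
equalities hold term by term.
\end{thm}

\begin{proof}
By Theorem \ref{thm:A}, the set $H^{-1}(a,b)$ is a coset $S_0+\EE+\TT$. By Lemma
\ref{lem:rel}, the classes $S_0+\sum_{e\notin Y}k_eE_e$ represent each of its
elements modulo $\TT$ exactly once. For the pair $(0,2b)$ we may take $S_0=P_b$,
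by \eqref{eq:Hcurve}. Then $\chi(P_b+\sum_e k_eE_e)=-2\sum_e k_e$, and the sum is
\eqref{eq:index}.
\end{proof}

\subsection{Convergence}

Each class modulo $\TT$ has a unique \emph{reduced} representative $S$, whose
smallest coordinate in each tetrahedron is zero. Following \cite{GHHR}, let
\[
\delta(S)=\sum_{\kappa\in\square}S(\kappa)S(\kappa')
\]
be the number of double arcs in which quads of different types cross. For
non-negative $S$ we have $\delta(S)\ge0$, with equality exactly when there is at
most one non-zero coordinate in each tetrahedron. By \eqref{eq:lead} and the
symmetry of $\JD$,
\begin{equation}\label{eq:deg}
I(S)=\pm q^{(\delta(S)-\chi(S))/2}+\text{higher powers of }q
\qquad\text{for reduced }S.
\end{equation}

The triangulation $\T$ is \emph{$1$-efficient} if the vertex-linking tori are its
only connected closed embedded normal surfaces with $\chi\ge0$. These tori are
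the connected normal surfaces without quads.

\begin{thm}\label{thm:C}
The following are equivalent.
\begin{enumerate}
\item $\T$ is $1$-efficient.
\item $I^a_\T(b)$ converges for every $(a,b)\in\calH$.
\item $I^0_\T(0)=I_\T(0)$ converges.
\end{enumerate}
\end{thm}

\begin{proof}
Clearly (2) implies (3). If (1) fails, there is a closed embedded normal surface
with quad vector $S\ne0$ and $\chi(S)\ge0$. The classes $2kS$, $k\ge1$, are
distinct and reduced, lie in $\ker H$ by Lemma \ref{lem:closed}, and have
$\delta=0$. By \eqref{eq:deg}, each contributes a term of degree at most $0$ to
$I^0_\T(0)$. So (3) implies (1).

Suppose now that some $I^a_\T(b)$ diverges. By \eqref{eq:deg}, there are a
constant $D$ and infinitely many distinct reduced classes $S_i$ with
\[
[\bd S_i]=b,\qquad 0\le\delta(S_i)\le D+\chi(S_i).
\]
The sum $N_i$ of the coordinates of $S_i$ tends to infinity. After passing to a
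subsequence, $S_i/N_i$ tends to a non-zero, non-negative $X\in Q(\T;\R)$.
Dividing the displayed conditions by $N_i$ gives $[\bd X]=0$ and $\chi(X)\ge0$.
Dividing the inequality by $N_i^2$ gives $\delta(X)=0$.

The non-negative classes $S$ with support contained in that of $X$, $[\bd S]=0$
and $\chi(S)\ge0$ form a rational polyhedral cone. It contains $X$, so it
contains a non-zero integer point. By Lemma \ref{lem:closed}, this point is the
quad vector of a closed embedded normal surface with $\chi\ge0$. Deleting the
vertex-linking tori leaves a non-empty surface with the same Euler
characteristic, and one of its components has $\chi\ge0$. So $\T$ is not
$1$-efficient. Thus (1) implies (2).
\end{proof}

Since $H_2(M,\bd M;\Zt)$ is finite, $1$-efficiency also gives the convergence of
$\sum_a I^a_\T(b)$ for every $b$.

\section{An example}

The one-cusped manifold $m009$ shows how $2$-torsion appears. In the
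triangulation with three tetrahedra used in \cite[\S11.5]{GHHR}, the edge
solutions are
\begin{align*}
E_0&=(2,0,0,\ 2,1,0,\ 2,1,0),\\
E_1&=(0,2,0,\ 0,0,2,\ 0,0,2),\\
E_2&=(0,0,2,\ 0,1,0,\ 0,1,0).
\end{align*}
In each tetrahedron, edge $1$ occupies one pair of opposite edges. So every face
has one side on edge $1$, and its other two sides lie on edges $0$ and $2$. Let
$v_0,v_2$ be ends of these two edges, and put $u=1_{v_0}+1_{v_2}$. Then $g=du$ is
balanced, and by \eqref{eq:curveshear} the class $\Phi(g)$ is represented by
\[
S=\tfrac12(E_0+E_2)=(1,0,1,\ 1,1,0,\ 1,1,0).
\]
We have $[\bd S]=0$, because $g$ is a coboundary. But $\hat g$ is not a
coboundary: a primitive would equal $u$ up to a constant, and
$u(v_0)\not\equiv u(\bar v_0)$. So $[S]_2\ne0$, and $S$ is a closed normal class
outside $\EE+\TT$. Taking $S_0=S$ in Theorem \ref{thm:B} gives the series called
$I^{odd}(0,0)$ in \cite{GHHR}.

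\end{document}
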